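\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hcL}{\hat{\mathcal{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$(\SL(N),q)$-opers and apparent singularities]{$(\SL(N),q)$-opers, apparent singularities, and the $q$-Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Langlands correspondence of Koroteev, Sage, and Zeitlin matches nondegenerate solutions of the $\mathfrak{sl}_N$ XXZ Bethe equations with nondegenerate twisted $(\SL(N),q)$-opers on the projective line. We give a short, self-contained proof of this theorem. The Bethe roots determine a bidiagonal $q$-connection $B(z)$, and the Bethe equations say that $B(z)B(z/q)$ is regular at the roots. One modification of the trivial bundle then removes the poles of $B$ and yields the required $q$-oper. The argument uses neither $QQ$-systems nor quadratic identities among Wronskians.
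\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Opers and the Bethe ansatz}

The Bethe equations of the Gaudin model have a geometric meaning, found by Feigin, Frenkel, and Reshetikhin \cite{FFR} and developed by Frenkel \cite{F}. A configuration of Bethe roots defines a Miura oper on the projective line, and the equations hold exactly when the underlying oper is regular at these roots.

Koroteev, Sage, and Zeitlin \cite{KSZ} deformed this correspondence in type $A$. They replaced connections by difference operators, and opers by \emph{$q$-opers}. A $q$-oper is called \emph{$Z$-twisted} if its $q$-connection is gauge equivalent to the constant diagonal matrix $Z^{-1}$. Their main theorem identifies nondegenerate $Z$-twisted $(\SL(N),q)$-opers with nondegenerate solutions of the XXZ Bethe equations for $\mathfrak{sl}_N$. The purpose of this paper is to give a simpler proof.

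\subsection{$QQ$-systems and quantum Wronskians}

The difficult direction goes from Bethe roots to $q$-opers. The roots prescribe $N$ quantum Wronskians, and one must find a vector of polynomials which has these Wronskians and generates a flag with the correct singularities.

The proofs known to us do this through auxiliary polynomials. In \cite{KSZ}, partial fractions convert the Bethe equations into a $QQ$-system. The vector is then built one component at a time, and its Wronskians are checked with the Desnanot--Jacobi identity.\footnote{In the arXiv text, the components come from the third lemma of \cite[\S4.3]{KSZ}. The recursion in that lemma produces a power series, and polynomiality needs a further argument. For example, if $f_1=z-1$ and $\gamma_1\notin q^{\Z}\gamma_2$, then $\gamma_2f_1(z)f_2(qz)-\gamma_1f_1(qz)f_2(z)$ has positive degree for every nonzero polynomial $f_2$, so it cannot equal $1$.} Li and Tarasov \cite{LT} had earlier proved a closely related theorem on quasi-polynomials under weaker hypotheses, extending work of Mukhin and Varchenko on the XXX model \cite{MV}. They solve a triangular array of difference equations, carry divisibility conditions through the induction, and finally prove the divisibility of all the minors.

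For general simple groups, Frenkel, Koroteev, Sage, and Zeitlin \cite{FKSZ} obtain $Z$-twisted $q$-opers by B\"acklund transformations, under an additional genericity condition. Koroteev and Zeitlin \cite{KZ} remove this condition for $\SL(N)$ by solving an extended $QQ$-system, whose solutions give the entries of the diagonalizing gauge transformation. A recursion through minors also appears in Koroteev's recent work on elliptic analogues \cite{K}.

\subsection{Bethe roots as apparent singularities}

We construct the bundle first and look for its sections afterwards. Let $B(z)$ be the bidiagonal $q$-connection attached to a configuration of roots, and let $S$ be the set of suitably shifted roots. Multiplying two bidiagonal matrices shows that the Bethe equations are equivalent to the regularity of $B(z)B(z/q)$ on $S$. This regularity implies that $B$ preserves the module
\[
M=\{f\in\C(z)^N : f\text{ is regular on }\C\setminus S,\ Bf\text{ is regular on }S\}.
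\]
The Bethe equations are not used again. One coordinate flag in $M$ is invariant, and it splits because the twist is nonresonant. The opposite coordinate flag is the $q$-oper. Polynomiality and the orders of the singularities follow from the definition of $M$, so no divisibility conditions have to be propagated.

Several ingredients are borrowed. The bidiagonal form, and its relation to the Gauss decomposition, are familiar from \cite{KSZ,FKSZ,KZ}. Reading Bethe equations as a regularity condition goes back to Baxter and, for opers, to \cite{FFR,F}. Barkatou and Jaroschek \cite[\S3.2]{BJ} detect removable poles of additive difference systems by products of consecutive shifts of the matrix. The splitting argument is the standard one for nonresonant systems. Our contribution is to combine these ideas by means of $M$. We do not rely on any result of the papers just cited.

\subsection{Structure of the paper}

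Section~\ref{s:sl2} explains the idea for $\SL(2)$. In Section~\ref{s:sln}, which is logically independent of it, we give the definitions for $\SL(N)$, state the correspondence, and prove it.

Throughout, $q\in\C^*$ is not a root of unity, a square root $q^{1/2}$ is fixed, and $f^{(j)}(z)=f(q^jz)$. We write $\cO_x$ for the ring of rational functions regular at $x\in\C$.

\section{$(\SL(2),q)$-opers}\label{s:sl2}

Let $Z=\diag(\kappa_1,\kappa_2)$ with $\kappa_1\kappa_2=1$. A $Z$-twisted $q$-oper with singularities at the zeros of a polynomial $\Lambda$ is given by a vector of polynomials $(y,s_2)$ such that $\kappa_1y^{(1)}s_2-\kappa_2ys_2^{(1)}=\Lambda$. Changing the frame by
$G=\left(\begin{smallmatrix}y&0\\ s_2&1/y\end{smallmatrix}\right)$
turns the $q$-connection $Z^{-1}$ into
\[
B=(G^{(1)})^{-1}Z^{-1}G=
\begin{pmatrix}\kappa_2\,y/y^{(1)}&0\\ \Lambda&\kappa_1\,y^{(1)}/y\end{pmatrix}.
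\]
This matrix does not involve $s_2$. For a generic root $w$ of $y$, it has poles at $w$ and $w/q$. On the other hand,
\[
BB^{(-1)}=
\begin{pmatrix}\kappa_2^2\,y^{(-1)}/y^{(1)}&0\\ T&\kappa_1^2\,y^{(1)}/y^{(-1)}\end{pmatrix},
\qquad
T=\frac{\kappa_2\Lambda y^{(-1)}+\kappa_1\Lambda^{(-1)}y^{(1)}}{y}.
\]
Here $T$ is the eigenvalue of the transfer matrix, and its regularity at $w$ is the Bethe equation.

Now suppose that only $y$ is given. Since $B(z)$ maps the fiber at $z$ to the fiber at $qz$, the two poles occur on entering and on leaving the fiber at $w$. The product $BB^{(-1)}$ passes directly from $w/q$ to $qw$. If it is regular, we can remove both poles by replacing the frame at $w$ with the frame transported back from $qw$. The same procedure works in every rank.

\section{$(\SL(N),q)$-opers}\label{s:sln}

\subsection{Definitions}

Fix points $z_1,\dots,z_L\in\C^*$ whose lattices $q^\Z z_m$ are pairwise disjoint, and dominant integral weights $\lambda_m=\sum_k l_m^k\omega_k$. Put $\ell_m^k=l_m^1+\dots+l_m^k$ and
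\[
\Lambda_k=\prod_{m=1}^L\ \prod_{j=\ell_m^{k-1}}^{\ell_m^k-1}(z-q^{-j}z_m)\quad(1\le k<N),
\qquad
W_k=\prod_{j=1}^{k-1}\ \prod_{t=j-1}^{k-2}\Lambda_j^{(t)}\quad(1\le k\le N).
\]
Fix also $Z=\diag(\kappa_1,\dots,\kappa_N)\in\SL(N,\C)$ with
\begin{equation}\label{e:nonres}
\kappa_i\notin q^\Z\kappa_j\qquad(i\ne j).
\end{equation}
We number the coordinates in the order opposite to that of \cite{KSZ}. Their twist is $\diag(\zeta_1,\dots,\zeta_N)$, so their identification $\zeta_k=\kappa_{N+1-k}$ is built into our notation.

Let $E$ be a trivializable bundle of rank $N$ on $\mathbb P^1$, and let $E^q$ be its pullback under $z\mapsto qz$. An \emph{$(\SL(N),q)$-connection} is a meromorphic map $A\colon E\to E^q$ whose matrix has determinant one in some trivialization. Gauge transformations act by $A\mapsto g^{(1)}Ag^{-1}$.

\begin{definition}
An \emph{$(\SL(N),q)$-oper with regular singularities} of weights $\lambda_m$ at the points $z_m$ is such a pair $(E,A)$ together with a complete flag of subbundles $\cL_\bullet$ with the following property. For $1\le k<N$, we have $A\cL_k\subset\cL_{k+1}^q$, and the induced map
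\[
\bar A_k\colon\cL_k/\cL_{k-1}\longrightarrow\cL^q_{k+1}/\cL^q_k
\]
has the same divisor on $\C$ as $\Lambda_k$. The $q$-oper is \emph{$Z$-twisted} if $A=Z^{-1}$ in some trivialization over $\C$.
\end{definition}

As in \cite{KSZ}, nothing is prescribed at $\infty$, and trivializations and isomorphisms are taken over $\C$. A flag over $\C$ extends uniquely across $\infty$. We may therefore regard a $Z$-twisted $q$-oper as a flag of direct summands $\cL_k\subset\C[z]^N$, with $A=Z^{-1}$ and $\cL_k^q=\{f^{(1)}:f\in\cL_k\}$.

The remaining gauge freedom is small. For $X\in\GL(N,\C(z))$,
\begin{equation}\label{e:rigid}
X^{(1)}Z^{-1}=Z^{-1}X\quad\Longleftrightarrow\quad X\text{ is constant and diagonal}.
\end{equation}
Indeed, the equation allows $z^n$ to occur in the Laurent expansion of $X_{ij}$ at $0$ only if $q^n\kappa_i=\kappa_j$, which forces $i=j$ and $n=0$. Thus two such flags define isomorphic $q$-opers exactly when they differ by a constant diagonal matrix.

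\subsection{Quantum Wronskians and nondegeneracy}

The \emph{quantum Wronskians} of a vector $s\in\C[z]^N$ are
\[
\cD_k(s)=\det\bigl[\kappa_i^{k-j}s_i^{(k-j)}\bigr]_{1\le i,j\le k},\qquad 1\le k\le N.
\]
These are the determinants of \cite[\S4.2]{KSZ}, with both rows and columns reversed.

A \emph{nondegenerate configuration} is a collection of numbers $v_{k,a}\in\C^*$, where $1\le k<N$ and $1\le a\le r_k$, such that all the lattices $q^\Z v_{k,a}$ and $q^\Z z_m$ are pairwise disjoint. The integers $r_k\ge0$ are arbitrary, and we disregard the order of the $v_{k,a}$ for fixed $k$. Set $r_N=0$ and $\cV_k=\prod_{a}(z-v_{k,a})$.

\begin{definition}
A $Z$-twisted $q$-oper is \emph{nondegenerate} if a generator $s$ of $\cL_1$ satisfies
\begin{equation}\label{e:wr}
\cD_k(s)=\alpha_kW_k\cV_k,\qquad k=1,\dots,N,
\end{equation}
for some nondegenerate configuration and some constants $\alpha_k\in\C^*$.\footnote{Requiring $v_{k,a}\ne0$ excludes nothing. We have $\cD_k(s)(0)=s_1(0)\cdots s_k(0)\prod_{i<j\le k}(\kappa_i-\kappa_j)$, and this is nonzero for $k=N$, hence for all $k$.}
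\end{definition}

Multiplying $s$ by $\diag(c_1,\dots,c_N)$ multiplies $\cD_k(s)$ by $c_1\cdots c_k$. The configuration therefore depends only on the isomorphism class of the $q$-oper.

It is convenient to view the Wronskians as minors of one matrix. For any $s\in\C[z]^N$, let $F$ be the matrix with columns $F_1,\dots,F_N$ defined by
\begin{equation}\label{e:F}
F_1=s,\qquad Z^{-1}F_k=\Lambda_kF_{k+1}^{(1)}.
\end{equation}
Explicitly, $F_k=Z^{1-k}s^{(1-k)}/\rho_k$, where $\rho_k=\prod_{j<k}\Lambda_j^{(j-k)}$. Let $\Delta_k$ denote the upper left $k\times k$ minor. Since $(\rho_1\cdots\rho_k)^{(k-1)}=W_k$, we have
\begin{equation}\label{e:minor}
\Delta_k(F)^{(k-1)}=(\kappa_1\cdots\kappa_k)^{1-k}\,\cD_k(s)/W_k.
\end{equation}

If $s$ generates $\cL_1$ for a $Z$-twisted $q$-oper, then \eqref{e:F} shows inductively that $F_1,\dots,F_k$ form a basis of $\cL_k\otimes\C(z)$. In particular, \emph{the $q$-oper is determined by $s$}.

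\subsection{The correspondence with the XXZ Bethe ansatz}

Given numbers $u_{k,a}$, put $Q_k=\prod_{a=1}^{r_k}(z-u_{k,a})$, $Q_0=Q_N=1$, and $\Pi_k=\Lambda_k^{(k/2-1)}$. The $\mathfrak{sl}_N$ XXZ Bethe equations are\footnote{This is the form used in the proof in \cite[\S4.3]{KSZ}. The expanded display preceding it there has $1$ instead of $-1$ on the right. The rank two equations of \cite[\S3]{KSZ}, like Section~\ref{s:sl2} above, show that $-1$ is the intended sign.}
\begin{equation}\label{e:bethe}
\left.\frac{\kappa_{k+1}}{\kappa_k}\,
\frac{\Pi_k^{(1/2)}\,Q_{k-1}^{(1/2)}\,Q_k^{(-1)}\,Q_{k+1}^{(1/2)}}
{\Pi_k^{(-1/2)}\,Q_{k-1}^{(-1/2)}\,Q_k^{(1)}\,Q_{k+1}^{(-1/2)}}\right|_{z=u_{k,a}}=-1
\end{equation}
for $1\le k<N$ and $1\le a\le r_k$. A solution is \emph{nondegenerate} if the numbers
\begin{equation}\label{e:uv}
v_{k,a}=q^{(1-k)/2}u_{k,a}
\end{equation}
form a nondegenerate configuration.

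\begin{theorem}[Koroteev--Sage--Zeitlin]\label{t:main}
Assume \eqref{e:nonres}. Then \eqref{e:uv} gives a bijection between nondegenerate solutions of the Bethe equations \eqref{e:bethe} and isomorphism classes of nondegenerate $Z$-twisted $(\SL(N),q)$-opers with regular singularities of weights $\lambda_1,\dots,\lambda_L$ at $z_1,\dots,z_L$.

Moreover, for any nondegenerate configuration and any $\alpha_1,\dots,\alpha_N\in\C^*$, the system \eqref{e:wr} has a solution $s\in\C[z]^N$ if and only if the Bethe equations hold. The solution is then unique, and it generates $\cL_1$ for the corresponding $q$-oper.
\end{theorem}

The second part contains the normalization statement of \cite{KSZ}. Let $V(\kappa_k,\dots,\kappa_1)$ be the Vandermonde matrix. For $\alpha_k=q^{(k-1)r_k/2}\det V(\kappa_k,\dots,\kappa_1)$, the system \eqref{e:wr} reads
\[
\cD_k(s)=\det V(\kappa_k,\dots,\kappa_1)\,W_k\,Q_k^{((k-1)/2)},
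\]
which is their determinantal form of the Bethe equations.

For the proof, fix a nondegenerate configuration. Set $y_0=y_N=1$ and
\[
y_k=\prod_{a=1}^{r_k}(z-q^{k-1}v_{k,a}),\qquad h_k=\frac{y_k}{y_{k-1}},
\]
and let $S$ be the set of roots of $y_1\cdots y_{N-1}$. By nondegeneracy, these roots are simple, and neither the $y_j^{(\pm1)}$ nor the $\Lambda_j^{(n)}$, $n\in\Z$, vanish anywhere on $S$. Define
\begin{equation}\label{e:B}
B=\begin{pmatrix}
b_1&&&\\
\Lambda_1&b_2&&\\
&\ddots&\ddots&\\
&&\Lambda_{N-1}&b_N
\end{pmatrix},
\qquad b_k=\kappa_k^{-1}\frac{h_k}{h_k^{(1)}}.
\end{equation}
This matrix has determinant one and is regular on $\C\setminus(S\cup q^{-1}S)$. Call a lower triangular matrix $G\in\GL(N,\C(z))$ a \emph{Miura frame} if
\begin{equation}\label{e:G}
Z^{-1}G=G^{(1)}B\qquad\text{and}\qquad G_{kk}\in\C^*h_k\ \text{ for all }k.
\end{equation}

The theorem will follow from three lemmas.

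\begin{lemma}\label{l:bethe}
The Bethe equations hold if and only if $BB^{(-1)}$ is regular on $S$.
\end{lemma}

\begin{proof}
The diagonal entries $\kappa_k^{-2}h_k^{(-1)}/h_k^{(1)}$ of $BB^{(-1)}$ are regular on $S$, and so are the entries $\Lambda_{k+1}\Lambda_k^{(-1)}$ in positions $(k+2,k)$. The only other nonzero entries are in positions $(k+1,k)$. They equal
\[
\Lambda_kb_k^{(-1)}+b_{k+1}\Lambda_k^{(-1)}
=\frac1{y_k}\left(
\frac{\Lambda_k\,y_{k-1}\,y_k^{(-1)}}{\kappa_k\,y_{k-1}^{(-1)}}
+\frac{\Lambda_k^{(-1)}\,y_k^{(1)}\,y_{k+1}}{\kappa_{k+1}\,y_{k+1}^{(1)}}\right).
\]
Both summands in parentheses are regular on $S$ and nonzero at the roots of $y_k$. Hence this entry is regular on $S$ if and only if
\[
\frac{\kappa_{k+1}}{\kappa_k}\,
\frac{\Lambda_k\,y_{k-1}\,y_k^{(-1)}\,y_{k+1}^{(1)}}
{\Lambda_k^{(-1)}\,y_{k-1}^{(-1)}\,y_k^{(1)}\,y_{k+1}}=-1
\]
at each root $q^{k-1}v_{k,a}=q^{(k-1)/2}u_{k,a}$ of $y_k$. This is \eqref{e:bethe}, because $Q_j$ is a constant multiple of $y_j^{((j-1)/2)}$ and $\Pi_k=\Lambda_k^{(k/2-1)}$.
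\end{proof}

\begin{lemma}\label{l:gauss}
A vector $s\in\C[z]^N$ satisfies \eqref{e:wr} for some nonzero constants $\alpha_k$ if and only if it is the first column of a Miura frame. If such a vector exists, then $BB^{(-1)}$ is regular on $S$.
\end{lemma}

\begin{proof}
By \eqref{e:minor}, the condition on $s$ says that $\Delta_k(F)\in\C^*y_k$ for all $k$.

Suppose that this holds. Then $F$ has a Gauss decomposition $F=GU$, with $G$ lower triangular and $U$ upper unitriangular. We have $Ge_1=s$ and $G_{kk}=\Delta_k(F)/\Delta_{k-1}(F)\in\C^*h_k$. Thus $B'=(G^{(1)})^{-1}Z^{-1}G$ is lower triangular with the same diagonal as $B$. In terms of the columns of $U$, the recursion \eqref{e:F} reads
\begin{equation}\label{e:U}
U_1=e_1,\qquad B'U_k=\Lambda_kU_{k+1}^{(1)}.
\end{equation}
Since $U$ is unitriangular, induction on $k$ gives $B'e_k\equiv\Lambda_ke_{k+1}$ modulo $e_1,\dots,e_k$. Hence $B'=B$, and $G$ is a Miura frame.

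Now let $x\in qS\cup q^{-1}S$. The matrix $F$ is regular at $x$, since its poles lie in $\bigcup_m q^\Z z_m$, and its minors $\Delta_k(F)$ do not vanish at $x$. Its Gauss decomposition is therefore defined over $\cO_x$, so $G\in\GL(N,\cO_x)$. It follows that
\[
BB^{(-1)}=(G^{(1)})^{-1}Z^{-2}G^{(-1)}
\]
is regular on $S$.

Conversely, let $s=Ge_1$ for a Miura frame $G$. The columns of $U=G^{-1}F$ satisfy \eqref{e:U} with $B'=B$. By induction, $U$ is upper unitriangular, so $\Delta_k(F)=\Delta_k(G)\in\C^*y_k$.
\end{proof}

\begin{lemma}\label{l:module}
If $BB^{(-1)}$ is regular on $S$, then there is a Miura frame whose first column is polynomial and generates $\cL_1$ for a $Z$-twisted $q$-oper with the prescribed regular singularities.
\end{lemma}

\begin{proof}
Consider the $\C[z]$-module
\[
M=\{f\in\C(z)^N : f\text{ is regular on }\C\setminus S,\ Bf\text{ is regular on }S\}
\]
and the $\C$-linear operator $\theta f=(Bf)^{(-1)}$. The localizations of $M$ are
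\begin{equation}\label{e:loc}
M_x=\cO_x^N\quad(x\notin S),\qquad M_x=B^{-1}\cO_x^N\quad(x\in S),
\end{equation}
since the conditions at all other points can be met by multiplying by a polynomial which does not vanish at $x$. We will use the fact that a $\C[z]$-submodule of $\C(z)$ is the intersection of its localizations.

\smallskip
\emph{Step 1: $\theta$ preserves $M$.}
Let $f\in M$. Then $Bf$ is regular on $S$ by definition, and it is regular off $S\cup q^{-1}S$ because $B$ and $f$ are. So $Bf$ is regular off $q^{-1}S$, which means that $\theta f$ is regular off $S$. Furthermore, $B\theta f=(BB^{(-1)})f^{(-1)}$ is regular on $S$, because $f$ is regular on $q^{-1}S$. Thus $\theta f\in M$.

\smallskip
\emph{Step 2: the invariant flag splits.}
Let $M^{\ge k}$ consist of the $f\in M$ whose coordinates $f_j$ vanish for $j<k$. Since $B$ is lower triangular, $\theta$ preserves $M^{\ge k}$. For the same reason, \eqref{e:loc} shows that the $k$th coordinate maps $M_x^{\ge k}$ onto $\cO_x$ if $x\notin S$ and onto $b_k^{-1}\cO_x$ if $x\in S$. In both cases, the image is $h_k^{-1}\cO_x$. Hence $f\mapsto h_kf_k$ identifies $M^{\ge k}/M^{\ge k+1}$ with $\C[z]$. By \eqref{e:B}, $\theta$ acts on this quotient by $p\mapsto\kappa_k^{-1}p^{(-1)}$.

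We choose $t_k\in M^{\ge k}$, for $k=N,\dots,1$, with $k$th coordinate $1/h_k$ and with $\theta t_k=\kappa_k^{-1}t_k$. Suppose that the $t_j$ with $j>k$ have been chosen. The vectors $z^nt_j$, for $n\ge0$ and $j>k$, form a $\C$-basis of $M^{\ge k+1}$. They are eigenvectors of $\theta$ with eigenvalues $q^{-n}\kappa_j^{-1}$, so $\theta-\kappa_k^{-1}$ is invertible on $M^{\ge k+1}$ by \eqref{e:nonres}. Take any $f\in M^{\ge k}$ with $f_k=1/h_k$. Then $(\theta-\kappa_k^{-1})f$ lies in $M^{\ge k+1}$, so it equals $(\theta-\kappa_k^{-1})f'$ for some $f'\in M^{\ge k+1}$. Put $t_k=f-f'$.

The $t_k$ form a $\C[z]$-basis of $M$, and $Bt_k=\kappa_k^{-1}t_k^{(1)}$. Therefore $G=(t_1\,\cdots\,t_N)^{-1}$ is a Miura frame, and $GM=\C[z]^N$.

\smallskip
\emph{Step 3: the opposite flag is a $q$-oper.}
We claim that for every $x\in\C$, we have $M_x=C\cO_x^N$ for some upper unitriangular matrix $C$. For $x\notin S$, take $C=1$. If $x$ is a root of $y_k$, the only entry of $B$ with a pole at $x$ is $b_{k+1}$. Subtract $b_{k+1}/\Lambda_k$ times column $k$ of $B$ from column $k+1$, and let $C$ be the corresponding elementary matrix. The new column is
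\[
-\frac{b_kb_{k+1}}{\Lambda_k}\,e_k+\Lambda_{k+1}e_{k+2},
\]
where the second term is absent if $k=N-1$. It is regular at $x$, since $y_k$ cancels in $b_kb_{k+1}$. Thus $BC\in\SL(N,\cO_x)$, and $M_x=B^{-1}\cO_x^N=C\cO_x^N$, as claimed.

Let $M^{\le k}$ consist of the $f\in M$ with $f_j=0$ for $j>k$. By the claim, $f\mapsto f_k$ identifies $M^{\le k}/M^{\le k-1}$ with $\C[z]$. Hence the modules $\cL_k=GM^{\le k}$ form a complete flag of direct summands of $\C[z]^N$, and $Ge_1$ generates $\cL_1$. For $f\in M^{\le k}$, we have
\[
Z^{-1}Gf=(G\theta f)^{(1)},\qquad \theta f\in M^{\le k+1},\qquad (\theta f)_{k+1}^{(1)}=\Lambda_kf_k.
\]
So $Z^{-1}\cL_k\subset\cL_{k+1}^q$, and $\bar A_k$ is multiplication by $\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If \eqref{e:wr} has a polynomial solution, then the Bethe equations hold by Lemmas~\ref{l:gauss} and~\ref{l:bethe}. In particular, every nondegenerate $q$-oper gives a nondegenerate solution of \eqref{e:bethe}.

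Conversely, suppose that the Bethe equations hold. Lemmas~\ref{l:bethe} and~\ref{l:module} provide a Miura frame $G$ and a $Z$-twisted $q$-oper for which $s=Ge_1$ generates $\cL_1$. By Lemma~\ref{l:gauss}, $s$ satisfies \eqref{e:wr} for some constants $\alpha_k$. This $q$-oper is therefore nondegenerate and has the given configuration of roots.

Let $s'$ be any polynomial solution of \eqref{e:wr}, possibly with different constants. By Lemma~\ref{l:gauss}, $s'=G'e_1$ for a Miura frame $G'$. By \eqref{e:G} and \eqref{e:rigid}, $G'G^{-1}$ is a constant matrix $\diag(c_1,\dots,c_N)$, and it takes $s$ to $s'$. Since a $q$-oper is determined by a generator of $\cL_1$, the $q$-oper with the given roots is unique up to isomorphism.

Finally, $\diag(c_1,\dots,c_N)s$ satisfies \eqref{e:wr} with the constants $c_1\cdots c_k\alpha_k$. Each $N$-tuple of nonzero constants arises from exactly one choice of the $c_i$, which proves the remaining assertion.
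\end{proof}

\end{document}
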